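\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bu}{\mathbf U}
\newcommand{\bp}{\mathbf P}
\newcommand{\bh}{\mathbf H}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Classical limits as relatively projective objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the classical limits of a large family of simple modules over a quantum loop algebra are induced from a Levi subalgebra of type $A$, and that they are filtered by the projective modules of Chari and Greenstein. In types $B$, $C$ and $D$ the family contains the simple module with any prescribed Drinfeld polynomials with roots in $q^{\bz}$, once the rank is large. The same structure theorem holds for fusion products. It lifts the $M=K$ identity to modules and extends it to exceptional types.
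\end{abstract}
\maketitle

\section*{Introduction}

A finite-dimensional simple module $V$ over a quantum loop algebra degenerates at $q=1$ to a module $\overline V$ over the current algebra $\lie g[t]$. This limit is usually reducible. Chari and Greenstein \cite{CG} asked whether such limits are singled out by a homological property. For $\lie g$ classical they constructed modules $P(\lambda)$, each projective in a suitable Serre subcategory, and identified the limits of Kirillov--Reshetikhin modules among them. They predicted that $P(\lambda)$ is the limit of a minimal affinization and that its character is a Jacobi--Trudi determinant. Both predictions are now theorems of Naoi \cite{N1,N2} and Sam \cite{S}.

Minimal affinizations are very special among simple modules. For the others there are Kazhdan--Lusztig type algorithms for the character \cite{Nak,FHOO}, but these do not describe the module $\overline V$. Its structure has been found one family at a time, for example for tensor products of Kirillov--Reshetikhin modules \cite{N3}; see the survey \cite{BCKV}.

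We show here that the modules $P(\lambda)$ are the building blocks of a much wider class of limits. Suppose that the Dynkin diagram of $\lie g$ ends in a chain of type $A_k$, and let $\lie a$ be the corresponding copy of $\lie{sl}_{k+1}$. We consider \emph{all} composition factors $V$ of tensor products of at most $k$ Kirillov--Reshetikhin modules at the end node, of arbitrary levels, subject to one inequality on the spectral parameters. Theorem~\ref{thm2} states that $\overline V$ is induced from the corresponding limit for $\lie a$. Moreover, every composition series of the latter gives a filtration of $\overline V$ by modules $P(\lambda)$. The defining relations and the graded character are thus reduced to type $A$. For classical $\lie g$ this covers any given Drinfeld polynomials with roots in $q^{\bz}$, in all sufficiently large ranks.

Theorem~\ref{thm3} is the same statement for fusion products. For Kirillov--Reshetikhin factors it gives an identity of the form $M=K$, which was known in classical types by combinatorial methods \cite{SZ,LOS,OS}. To include $E_6$, $E_7$, $E_8$ and $F_4$ we need the Chari--Greenstein conjecture in those types, for weights supported on the chain. This is Theorem~\ref{thm1}, which we prove by a codimension estimate on the affine Grassmannian.

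We do not describe the limit of every simple module in a fixed rank. Section~\ref{sharp} shows that some restriction is needed for a filtration by the $P(\lambda)$ to exist.

The results are stated in Section~\ref{MR}. Section~\ref{IND} develops the induction functor and the facts on $q$-characters that we need. Theorem~\ref{thm1} is proved in Section~\ref{PT1}, and Theorems~\ref{thm2} and~\ref{thm3} in Section~\ref{PT2}. Section~\ref{LIT} contains examples and a comparison with the literature.

\section{The main results}\label{MR}

\subsection{}
Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a complex simple Lie algebra with positive roots $R^+$, simple roots $\alpha_i$, simple coroots $h_i$ and fundamental weights $\omega_i$, $i\in I$. Write $\alpha=\sum_i c_i(\alpha)\alpha_i$, choose root vectors $x^\pm_\alpha$, and put $x_i^\pm=x^\pm_{\alpha_i}$. For $J\subset I$ let $Q_J^+=\sum_{i\in J}\bz_+\alpha_i$ and $R_J^+=R^+\cap Q_J^+$, and set $Q^+=Q_I^+$. Let $d_i$, $i\in I$, be the coprime positive integers proportional to $(\alpha_i,\alpha_i)$.

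We fix a subset $J=\{1,\dots,k\}$ of $I$, with $k\ge2$, such that
\begin{itemize}
\item the nodes $1,\dots,k$ form, in this order, a diagram of type $A_k$;
\item none of the nodes $1,\dots,k-1$ is joined to a node outside $J$;
\item either $\alpha_1$ is long or $\lie g$ is of type $C$.
\end{itemize}
In simply laced types all roots count as long. The last condition excludes only the pair of short nodes of $F_4$. One may take $k=n-1$ in types $B_n$, $C_n$, $D_{n+1}$, and $k=3,4,5,2$ in types $E_6$, $E_7$, $E_8$, $F_4$ respectively.

Let $\lie a\cong\lie{sl}_{k+1}$ be generated by the $x_i^\pm$, $i\in J$. Let $\Lambda_d$ be the set of partitions of $d$ with at most $k$ parts. We identify $\lambda\in\Lambda_d$ with the dominant weight
$$\sum_{i\in J}(\lambda_i-\lambda_{i+1})\omega_i\in d\omega_1-Q_J^+.$$
The simple modules of highest weight $\lambda$ over $\lie g$ and $\lie a$ are denoted by $V(\lambda)$ and $V_{\lie a}(\lambda)$. The current algebras act on them by evaluation at $t=0$.

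\subsection{}
Let $\mathcal C_d$ be the category of finite-dimensional $\lie g[t]$-modules with weights in $d\omega_1-Q^+$. For $M\in\mathcal C_d$ the subspace
$$M^\tp=\bigoplus_{\mu\in d\omega_1-Q_J^+}M_\mu$$
is an $\lie a[t]$-module, and $M\mapsto M^\tp$ is exact. We use the same notation for modules over quantum loop algebras.

Let $\mathcal A_d$ be the category of finite-dimensional $\lie a[t]$-modules whose composition factors are among the $V_{\lie a}(\lambda)$, $\lambda\in\Lambda_d$. Each weight of $N\in\mathcal A_d$ lifts uniquely to $d\omega_1-Q_J^+$, so $\lie h$ acts on $N$. Let $\lie u$ be the span of the $x_\alpha^+$ with $\alpha\notin R_J^+$, and let $\lie u[t]$ act on $N$ by zero. Then $N$ is a module over $\lie q=\lie h+\lie a[t]+\lie u[t]$, and we define
$$\bp(N)=\big(\bu(\lie g[t])\otimes_{\bu(\lie q)}N\big)\big/\big\langle x_j^-\otimes v\;:\;j\notin J,\ v\in N,\ (\lie n^+\cap\lie a)v=0\big\rangle.$$
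If $N$ is graded, so is $\bp(N)$.

Set $P(\lambda)=\bp(V_{\lie a}(\lambda))$. This module is generated by a vector $p_\lambda$ with defining relations
\begin{gather}
\lie n^+[t]\,p_\lambda=0,\qquad (h\otimes t^r)p_\lambda=\delta_{r,0}\lambda(h)p_\lambda,\qquad (x_i^-)^{\lambda(h_i)+1}p_\lambda=0,\label{rel1}\\
(x_\alpha^-\otimes t)p_\lambda=0,\qquad\alpha\in R_J^+,\label{rel2}
\end{gather}
where $h\in\lie h$, $r\ge 0$ and $i\in I$. For $j\notin J$, the relations involving $h_j$ follow from $h_j\otimes t^r=[x_j^+\otimes t^r,x_j^-]$. The relations \eqref{rel1} alone define the local Weyl module, so $P(\lambda)$ is finite-dimensional \cite{CP2}. In types $B$, $C$, $D$ it is the module $P(\lambda,0)^{\Gamma(\lambda,\Psi_\lambda)}$ of \cite{CG}; see Section~\ref{rels}.

\subsection{}
We label finite-dimensional simple modules (of type 1) over the quantum loop algebra $\bu_q(L\lie g)$ by their highest monomials. The symbol $Y_{i,a}$, $a\in\bz$, stands for the variable with spectral parameter $q^a$.

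If $\pi$ is a product of such variables, the simple module $V=V(\pi)$ has a specialization at $q=1$ \cite{CP2}. Restricting it to $\lie g[t]$ and moving the point $t=1$ to the origin gives the \emph{classical limit} $\overline V$. It is a quotient of a local Weyl module, and $\ch\overline V=\ch V$. The degree filtration of $\bu(\lie g[t])$, applied to the highest weight vector, defines a graded module $\gr\overline V$. We write $\ch_t$ for graded characters and $[\,\cdot:\cdot\,]_t$ for graded multiplicities.

The Kirillov--Reshetikhin modules at the node $1$ are
$$W(m,e)=V\big(Y_{1,e}Y_{1,e-2d_1}\cdots Y_{1,e-2(m-1)d_1}\big),\qquad m\ge0,\ e\in\bz.$$
Put $W(m,e)=0$ for $m<0$, and
$$\mathbf h_m=\ch W(m,e),\qquad\bh_\lambda=\det(\mathbf h_{\lambda_i-i+j})_{1\le i,j\le k}.$$

\begin{thm}\label{thm1}
Let $\lambda\in\Lambda_d$. Then $P(\lambda)$ is the classical limit of a minimal affinization of highest weight $\lambda$, and $\ch P(\lambda)=\bh_\lambda$. It is the projective cover of $V(\lambda)$ in the Serre subcategory of finite-dimensional graded $\lie g[t]$-modules that it generates.
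\end{thm}

For classical $\lie g$ this is due to Naoi and Sam, and we quote their result in type $C$. In all other cases we give one uniform proof.

\subsection{}
Our principal result is the following.

\begin{thm}\label{thm2}
Let $V$ be a composition factor of $W(m_1,e_1)\otimes\cdots\otimes W(m_r,e_r)$, where $m_1+\dots+m_r=d$ and
\begin{equation}\label{window}
r\le k,\qquad|e_i-e_j|<2kd_1\quad\text{for all }i,j.
\end{equation}
\begin{enumerate}[{\rm(i)}]
\item The highest weight of $V$ lies in $\Lambda_d$, and $V_{\lie a}:=V^\tp$ is the simple module over the quantum loop algebra of $\lie a$ with the same highest monomial as $V$.
\item We have $\overline V\cong\bp(\overline{V_{\lie a}})$ and $\gr\overline V\cong\bp(\gr\overline{V_{\lie a}})$. For $M\in\mathcal C_d$,
$$\Hom_{\lie g[t]}(\overline V,M)\cong\Hom_{\lie a[t]}(\overline{V_{\lie a}},M^\tp),$$
and $\Ext^1_{\lie g[t]}(\overline V,M)=0$ if $M^\tp=0$.
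\item Let $0=N_0\subset\dots\subset N_s=\overline{V_{\lie a}}$ be a composition series with factors $V_{\lie a}(\lambda^1),\dots,V_{\lie a}(\lambda^s)$. Then the submodules $\bu(\lie g[t])N_i$ form a filtration of $\overline V$ with factors $P(\lambda^1),\dots,P(\lambda^s)$. The same holds for the graded modules, and so
$$\ch_t\gr\overline V=\sum_{\lambda\in\Lambda_d}\,[\gr\overline{V_{\lie a}}:V_{\lie a}(\lambda)]_t\;\ch_tP(\lambda).$$
\end{enumerate}
\end{thm}

The levels $m_i$ are not restricted, so the theorem covers simple modules of arbitrarily large highest weight in each fixed rank. If we let the rank grow instead, we obtain the following.

\begin{cor}
Let $\lie g$ be of type $B_n$, $C_n$ or $D_{n+1}$ with $n\ge3$, and let $k=n-1$. Let $\pi=\prod_sY_{i_s,a_s}$ and suppose that
$$d=\sum_si_s<n,\qquad|a_s-a_{s'}|+d_1(i_s+i_{s'})<2d_1n\quad\text{for all }s,s'.$$
Then Theorem~\ref{thm2} applies to $V(\pi)$. In particular, for any given $\pi$ it applies in all sufficiently large ranks.
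\end{cor}

\subsection{}
Let $M_1,\dots,M_r$ be graded $\lie g[t]$-modules generated by highest weight vectors, and let $z_1,\dots,z_r\in\bc$ be distinct. Twist $M_i$ by $t\mapsto t+z_i$. The tensor product of the twisted modules is generated by its highest weight vector, and the associated graded module is the fusion product $M_1*\cdots*M_r$ of Feigin and Loktev \cite{FL}.

\begin{thm}\label{thm3}
Suppose that each $M_i$ is either a module $P(\lambda)$ or a module $\gr\overline V$ as in Theorem~\ref{thm2}. Suppose that the partitions occurring in $M_i^\tp$ have at most $k_i$ parts, where $k_1+\dots+k_r\le k$. Then, for every choice of the parameters,
$$M_1*\cdots*M_r\cong\bp\big(M_1^\tp*\cdots*M_r^\tp\big).$$
This module has a graded filtration in which $P(\lambda)$ occurs with graded multiplicity $[M_1^\tp*\cdots*M_r^\tp:V_{\lie a}(\lambda)]_t$.
\end{thm}

\section{Induction and $q$-characters}\label{IND}

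\subsection{}\label{adj}
For $N\in\mathcal A_d$ set
$$D(N)=\sum_{\lambda\in\Lambda_d}[N:V_{\lie a}(\lambda)]\dim P(\lambda).$$

\begin{lem}
The functor $\bp$ is right exact, takes values in $\mathcal C_d$, and satisfies $\dim\bp(N)\le D(N)$. For $M\in\mathcal C_d$ we have
$$\Hom_{\lie g[t]}(\bp(N),M)\cong\Hom_{\lie a[t]}(N,M^\tp).$$
\end{lem}

\begin{proof}
Induction from $\lie q$ is exact by the PBW theorem. Taking $(\lie n^+\cap\lie a)$-invariants is exact by complete reducibility. Thus $\bp$ is the cokernel of a morphism of exact functors, and so it is right exact. Induction on the length of $N$ gives the assertions on weights and dimension.

An $\lie a[t]$-map $f:N\to M^\tp$ preserves $\lie h$-weights, and $\lie u[t]M^\tp=0$ for weight reasons. So $f$ is a $\lie q$-map. Let $v\in N$ be an $\lie a$-highest vector of weight $\lambda\in\Lambda_d$. Then $f(v)$ is killed by $\lie n^+$. Since $\lambda(h_j)=0$ for $j\notin J$, we get $x_j^-f(v)=0$. Hence $f$ extends uniquely to $\bp(N)$.
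\end{proof}

\subsection{}\label{crit}
We shall use the following criterion repeatedly.

\begin{prop}
Let $M\in\mathcal C_d$ be generated by $N=M^\tp$, and assume that $N\in\mathcal A_d$. Then $\dim M\le D(N)$. If equality holds, then $M\cong\bp(N)$, and for all submodules $N''\subset N'\subset N$ we have
$$\bu(\lie g[t])N'\big/\bu(\lie g[t])N''\cong\bp(N'/N'').$$
If $M$, $N'$ and $N''$ are graded, so are these isomorphisms.
\end{prop}

\begin{proof}
Lemma~\ref{adj} gives a surjection $\bp(N)\to M$, hence the inequality. If equality holds, this surjection is bijective. For $N'\subset N$ consider the exact sequence
$$\bp(N')\to\bp(N)\to\bp(N/N')\to0.$$
The middle term has dimension $D(N')+D(N/N')$. The outer terms have dimensions at most $D(N')$ and $D(N/N')$. So the first map is injective, and it identifies $\bp(N')$ with $\bu(\lie g[t])N'$. The same applies to $N''$, and right exactness finishes the proof.
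\end{proof}

\subsection{}\label{facts}
We use the following standard facts about $q$-characters. Let $A_{i,a}$ be the $\ell$-roots of \cite{FM}. Thus $A_{j,a}^{-1}$ is the product of $Y_{j,a-d_j}^{-1}Y_{j,a+d_j}^{-1}$ and of variables $Y_{i,a+s}$, where $i$ is adjacent to $j$ and $|s|\le-\alpha_j(h_i)-1$.

\begin{enumerate}[{\rm(a)}]
\item The $q$-character is an injective ring homomorphism on the Grothendieck ring. Every monomial of $V(\pi)$ is uniquely a product of $\pi$ and of factors $A_{i,a}^{-1}$ with $a\in\bz$ \cite{FM}.
\item The Drinfeld generators $x^+_{i,s}$ map the $\ell$-weight space of a monomial $\sigma$ into the sum of the $\ell$-weight spaces of the monomials $\sigma A_{i,a}$ \cite[Section~3]{MY}.
\item The highest weight vector of a simple module generates a simple module over the quantum loop algebra of $\lie a$ \cite{CP1}.
\item For $\lie a$, the monomials of $W(m,e)$ are indexed by the sequences $1\le i_1\le\dots\le i_m\le k+1$. The letter $i_s$ contributes the factor
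$$Y_{1,a}A_{1,a+d_1}^{-1}\cdots A^{-1}_{i_s-1,\,a+(i_s-1)d_1},\qquad a=e-2(m-s)d_1.$$
Again for $\lie a$, the element
\begin{equation}\label{qjt}
\det\big([W(\lambda_i-i+j,\;2jd_1)]\big)_{1\le i,j\le k}
\end{equation}
of the Grothendieck ring is the class of an evaluation module with character $\ch V_{\lie a}(\lambda)$. This is the quantum Jacobi--Trudi formula for the diagram of $\lambda$ rotated by a half turn \cite{BR,NT,NN}.
\end{enumerate}

\subsection{}\label{forward}
Put $J'=\{1,\dots,k-1\}$.

\begin{lem}
Let $\sigma$ be a monomial of $W(m,e)$ whose weight does not lie in $m\omega_1-Q^+_{J'}$. Then $A^{-1}_{k,e+kd_1}$ is one of the factors of $\sigma$.
\end{lem}

\begin{proof}
The module $W(m,e)$ is simple. So by (b) there is a sequence $\sigma_0,\dots,\sigma_s=\sigma$ of its monomials, starting from the highest one, in which each $\sigma_l/\sigma_{l-1}$ is some $A_{i,a}^{-1}$. Let $l$ be the first index at which a node $j\notin J'$ is used.

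Suppose $j\ne k$. Then the Drinfeld generators $x^-_{j,s}$ kill the highest weight vector and commute with the $x^-_{i,s'}$, $i\in J'$. The weight space containing $\sigma_l$ would be zero, which is absurd.

So $j=k$, and $\sigma_l$ is a monomial of $W(m,e)^\tp$. By (c) and (d) it corresponds to a sequence containing the letter $k+1$. Hence $i_m=k+1$, and $A^{-1}_{k,e+kd_1}$ is a factor of $\sigma_l$. It is then a factor of $\sigma$.
\end{proof}

\subsection{}\label{backward}
\begin{prop}
Assume \eqref{window} and let $T=\bigotimes_iW(m_i,e_i)$. Then every composition factor of $T$ has its highest weight in $\Lambda_d$.
\end{prop}

\begin{proof}
Let $e_-$ and $e_+$ be the least and the greatest of the $e_i$. Let $\sigma$ be a dominant monomial of $T$, and suppose that its weight is not in $d\omega_1-Q^+_{J'}$. Write $\sigma$ as the highest monomial of $T$ times a product of factors $A_{i,a}^{-1}$. For each node $i$ that occurs, let $a_i$ be the largest such $a$. By Lemma~\ref{forward} the node $k$ occurs, and
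\begin{equation}\label{lower}
a_k\ge e_-+kd_1.
\end{equation}

Since $\sigma$ is dominant, the variable $Y^{-1}_{i,a_i+d_i}$ must be cancelled. It is cancelled either by the highest monomial or by some $A^{-1}_{j,a}$. So one of the following holds:
\begin{enumerate}[(1)]
\item $i=1$ and $a_1+d_1\le e_+$;
\item some neighbour $j$ of $i$ occurs, and $a_j-a_i\ge d_i+1+\alpha_j(h_i)$.
\end{enumerate}
As $k\ge2$, the algebra $\lie g$ is not of type $G_2$. Hence the bound in (2) equals $d_i$, except when $\alpha_i$ is short and $\alpha_j$ is long, in which case it equals $0$.

Start at the node $k$ and pass from $i$ to $j$ as in (2) until (1) holds. The numbers $a_i$ never decrease along this walk, and they increase in at least one of any two consecutive steps. So the walk ends, necessarily at the node $1$. It contains each of the steps $i+1\to i$ for $1\le i<k$. Therefore
$$e_+\ge a_1+d_1\ge a_k+kd_1.$$
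Together with \eqref{lower} this gives $e_+-e_-\ge2kd_1$, contrary to \eqref{window}.

Thus the highest weight $\lambda$ of any composition factor lies in $d\omega_1-Q_J^+$. It is then the highest weight of a constituent of $T^\tp$. But $T^\tp$ has the character of $\bigotimes_iS^{m_i}\bc^{k+1}$, a product of at most $k$ symmetric powers. Hence $\lambda\in\Lambda_d$.
\end{proof}

\subsection{}\label{jt}
\begin{cor}
For $\lambda\in\Lambda_d$, the determinant \eqref{qjt} formed for $\lie g$ is the class of a simple module $V_\lambda$. We have $\ch V_\lambda=\bh_\lambda$ and $\overline{V_\lambda}^{\,\tp}\cong V_{\lie a}(\lambda)$.
\end{cor}

\begin{proof}
Each term of the determinant satisfies \eqref{window}. By Proposition~\ref{backward}, the determinant is an integral combination of classes of simple modules with highest weights in $\Lambda_d$. The highest monomials of these modules involve only nodes of $J$. So, by (c), the map $V\mapsto V^\tp$ sends them to pairwise non-isomorphic simple modules.

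The $q$-character of $V^\tp$ is obtained by keeping the monomials with weights in $d\omega_1-Q_J^+$ and erasing the variables $Y_{j,a}$ with $j\notin J$. By (a), this map therefore sends the determinant for $\lie g$ to the determinant for $\lie a$. Now apply (d).
\end{proof}

By the classification in \cite{CP1}, the module $V_\lambda$ is a minimal affinization.

\section{Proof of Theorem~\ref{thm1}}\label{PT1}

\subsection{}\label{rels}
For $\alpha\in R^+$ put $s_\alpha=\max_{i\in J}c_i(\alpha)$. If $c_k(\alpha)=0$, then either $\alpha\in R^+_{J'}$ and $s_\alpha=1$, or $\alpha$ is supported outside $J$ and $s_\alpha=0$.

\begin{lem}
If $c_k(\alpha)>0$, then $c_1(\alpha)\le\dots\le c_k(\alpha)$. For all $\alpha\in R^+$ and $s\ge s_\alpha$ we have $(x_\alpha^-\otimes t^s)p_\lambda=0$.
\end{lem}

\begin{proof}
Put $c_0=0$. The Weyl group of $J'$ permutes the $k$ differences $c_i-c_{i-1}$ as the full symmetric group. It also preserves the set of roots with $c_k>0$, on which the first difference is non-negative. This proves the first assertion.

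For the second it suffices to take $s=s_\alpha$, since we may commute with $\lie h\otimes t$. The case $c_k(\alpha)=0$ is clear from \eqref{rel1} and \eqref{rel2}.

Let $\lie g_{-r}$ be the span of the $x_\alpha^-$ with $c_k(\alpha)=r$. The space $\lie g_{-1}$ is generated from $x_k^-$ by the operators $\ad x_i^-$, $i\ne k$. Those with $i\in J'$ commute with those with $i\notin J$. So $\lie g_{-1}$ is generated from $\lie g_{-1}\cap\lie a$ by the $\ad x_j^-$, $j\notin J$. These $x_j^-$ kill $p_\lambda$, and \eqref{rel2} gives $(\lie g_{-1}\otimes t)p_\lambda=0$. Finally $\lie g_{-r-1}=[\lie g_{-1},\lie g_{-r}]$ for $r\ge1$, so $(\lie g_{-r}\otimes t^r)p_\lambda=0$ for all $r\ge 1$.
\end{proof}

The proof also applies to the shorter chain $\{1,\dots,l\}$, where $l$ is the number of parts of $\lambda$. In types $B$, $C$, $D$ it then shows that $p_\lambda$ is killed by $\lie g\otimes t^2\bc[t]$, and by $x_\alpha^-\otimes t$ whenever $c_l(\alpha)\le1$. Conversely these relations include \eqref{rel2}. So $P(\lambda)$ is the module presented in \cite[Theorem~1]{CG}. In type $C$ we therefore have $\ch P(\lambda)=\bh_\lambda$ by \cite{N1,S}.

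In Sections~\ref{orbit}--\ref{chain} we assume that $\alpha_1$ is long, and we write $\lambda=\sum_{i\in J}n_i\omega_i$.

\subsection{}\label{orbit}
Identify $\lie h$ with $\lie h^*$ by the invariant form for which long roots have squared length $2$. Then $\omega_1,\dots,\omega_k$ are fundamental coweights, and $(\omega_i,\alpha)=c_i(\alpha)$ for $i\in J$. Let $\rho$ be the half sum of the positive roots.

Let $G$ be the simply connected group of $\lie g$, and let $\Gr$ be the affine Grassmannian of the adjoint group. Each component of $\Gr$ embeds in the projective space of an integrable highest weight module of level one over the affine Lie algebra. For a coweight $\mu$, let $y_\mu\in\Gr$ be the line of an extremal vector $v_\mu$ of $\lie h$-weight $\mu$. For dominant $\mu$, the orbit $\Gr^\mu=G[[t]]y_\mu$ has dimension $(2\rho,\mu)$. Its closure is the union of the $\Gr^\nu$ for which $\mu-\nu$ is a sum of positive coroots. Put
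$$y=(y_{\omega_1},\dots,y_{\omega_k}),\qquad X=G[[t]]\,y\subset\Gr^k,$$
$$v=v_{\omega_1}^{\otimes n_1}\otimes\cdots\otimes v_{\omega_k}^{\otimes n_k},\qquad T(\lambda)=\bu(\lie g[t])v,$$
and let $\mathcal L=\mathcal O(n_1)\boxtimes\cdots\boxtimes\mathcal O(n_k)$.

The vector $v_{\omega_i}$ is killed by $\lie n^+[t]$ and $\lie h\otimes t\bc[t]$. It is killed by $x_\alpha^-\otimes t^s$ exactly when $s\ge c_i(\alpha)$. So the stabilizer $K$ of $y$ has Lie algebra
$$(\lie h\oplus\lie n^+)[[t]]\oplus\bigoplus_{\alpha\in R^+}x_\alpha^-\otimes t^{s_\alpha}\bc[[t]].$$
The group $K$ is connected, because its image in $G$ is parabolic and the kernel is pro-unipotent. The same holds for the stabilizer $K'$ of $y_{\omega_k}$.

By Lemma~\ref{rels}, $K$ acts on $p_\lambda$ and on $v$ by the same character. A linear form $f$ on $P(\lambda)$ thus defines a section $gv\mapsto f(gp_\lambda)$ of $\mathcal L$ over $X$. Since $G[[t]]p_\lambda$ spans $P(\lambda)$, we obtain
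\begin{equation}\label{ineq1}
\dim P(\lambda)\le\dim H^0(X,\mathcal L).
\end{equation}

\subsection{}\label{codim}
\begin{prop}
The complement of $X$ in its closure $\overline X$ has codimension at least two.
\end{prop}

\begin{proof}
Let $C$ be the variety of chains $(x_1,\dots,x_k)$ in $\Gr$ such that the relative position of $x_{i-1}$ and $x_i$ is at most $\omega_1$, where $x_0=y_0$. Each $\omega_i-\omega_{i-1}$ is Weyl group conjugate to $\omega_1$, so $\overline X\subset C$.

The projection $C\to\Gr$ to the last point is stratified semismall \cite[Section~4]{MV}. That is, its fibres over $\Gr^\mu$ have dimension at most $(\rho,k\omega_1-\mu)$. The preimage of $\Gr^\mu$ thus has dimension at most $(\rho,k\omega_1+\mu)$. On the other hand, Lemma~\ref{rels} gives
$$\dim X=\sum_{\alpha\in R^+}s_\alpha=(2\rho,\omega_k)+\binom k2=(\rho,k\omega_1+\omega_k).$$

The fibre $K'/K$ of $X\to\Gr^{\omega_k}$ is irreducible of dimension $\binom k2$. It contains the flag variety of the subgroup $SL_k$ attached to $J'$, and so it equals that flag variety. Hence $X$ is proper over $\Gr^{\omega_k}$. It follows that $\overline X\setminus X$ lies over the orbits $\Gr^\mu$ with $\mu<\omega_k$.

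Subtracting one simple coroot from $\omega_k$ never gives a dominant coweight. So $(\rho,\omega_k-\mu)\ge2$ for every such $\mu$, and the proposition follows.
\end{proof}

\subsection{}\label{BS}
\begin{prop}
We have $\dim H^0(X,\mathcal L)\le\dim T(\lambda)$.
\end{prop}

\begin{proof}
We first show that $\overline X$ is the image of a Bott--Samelson variety. Let $A$ be the fundamental alcove and $w_\circ$ the longest element of the Weyl group. For small $\epsilon>0$, let $A_i$ be the alcove containing $(1-\epsilon)\omega_i+\epsilon^2\rho$. It has $\omega_i$ as a vertex. The hyperplanes separating $w_\circ A$ from $A_i$ are
$$(\,\cdot\,,\alpha)=s,\qquad\alpha\in R^+,\quad0\le s\le\max\{c_i(\alpha)-1,0\}.$$
These sets increase with $i$. Indeed, if $c_k(\alpha)>0$ we use Lemma~\ref{rels}, and if $c_k(\alpha)=0$ the upper bound is $0$ for all $i\in J$.

So there is a minimal gallery starting at $A$ and passing through $w_\circ A_1,\dots,w_\circ A_k$ in this order. It gives a reduced word $s_{j_1}\cdots s_{j_l}$ in the affine Weyl group and integers $l_1\le\dots\le l_k=l$ such that
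$$w_\circ y_{\omega_i}=s_{j_1}\cdots s_{j_{l_i}}\,o_i,$$
where $o_i$ is the highest weight line of a module of level one.

Let $\mathcal B$ be the Iwahori subgroup and let $\mathcal P_j$ be the minimal parahoric subgroups. Put $Z=\mathcal P_{j_1}\times^{\mathcal B}\cdots\times^{\mathcal B}\mathcal P_{j_l}/\mathcal B$ and define
$$\psi:Z\to\Gr^k,\qquad[g_1,\dots,g_l]\mapsto(g_1\cdots g_{l_i}\,o_i)_{1\le i\le k}.$$
The word is reduced, so the $\mathcal B$-orbit of $[s_{j_1},\dots,s_{j_l}]$ is dense in $Z$. Its image $\mathcal Bw_\circ y$ is dense in $X$, because the Borel subgroup of $G$ fixes $y$. Hence $\psi(Z)=\overline X$.

Lakshmibai, Littelmann and Magyar \cite{LLM} prove that $H^0(Z,\psi^*\mathcal L)$ is dual to the generalized Demazure module, that is, to the linear span of the cone over the image of $Z$; see also \cite[Section~2.2]{N1}. In our case this span is $T(\lambda)$.

By Proposition~\ref{codim}, every section of $\mathcal L$ over $X$ extends to the normalization of $\overline X$. Since $Z$ is smooth, $\psi$ factors through this normalization. Pulling back therefore embeds $H^0(X,\mathcal L)$ in $H^0(Z,\psi^*\mathcal L)=T(\lambda)^*$.
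\end{proof}

\subsection{}\label{chain}
Next we show that
\begin{equation}\label{ineq2}
\dim T(\lambda)\le\dim V_\lambda.
\end{equation}
The argument is essentially that of Moura \cite{M}. By the cyclicity theorem of \cite{Ch,K} and duality, $V_\lambda$ embeds in a suitably ordered tensor product of fundamental modules, in which the node $i$ occurs $n_i$ times. Its highest weight vector goes to the product of the highest weight vectors.

This embedding maps the integral form generated by the highest weight vector into the tensor product of the integral forms. It therefore specializes to a homomorphism from $\overline{V_\lambda}$ to the tensor product of the classical limits, which respects highest weight vectors.

The limit of a fundamental module at the node $i$ is the local Weyl module of highest weight $\omega_i$ \cite{FoL,N0}, and this maps onto $\bu(\lie g[t])v_{\omega_i}$. So $\overline{V_\lambda}$ maps onto $T(\lambda)$, which proves \eqref{ineq2}.

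\subsection{}
\begin{proof}[Proof of Theorem~\ref{thm1}]
By Corollary~\ref{jt} and Lemma~\ref{adj}, $\overline{V_\lambda}$ is a quotient of $P(\lambda)$ with character $\bh_\lambda$. If $\alpha_1$ is long, then \eqref{ineq1}, Proposition~\ref{BS} and \eqref{ineq2} give $\dim P(\lambda)\le\dim V_\lambda$. In type $C$ the same follows from Section~\ref{rels}. Hence $P(\lambda)\cong\overline{V_\lambda}$.

Let $M$ belong to the Serre subcategory generated by $P(\lambda)$. All weights of $M$ are at most $\lambda$, and $M^\tp$ is concentrated in degree zero, since both statements hold for $P(\lambda)$. So every vector of $M_\lambda$ has degree zero and satisfies \eqref{rel1} and \eqref{rel2}. Thus $P(\lambda)$ represents the exact functor $M\mapsto M_\lambda$ and is projective. It is generated by its degree zero component $V(\lambda)$, which is therefore its only simple quotient.
\end{proof}

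\section{Proof of Theorems~\ref{thm2} and~\ref{thm3}}\label{PT2}

\subsection{}\label{pbw}
Let $\bh$ be the homomorphism from the ring of symmetric functions which sends the complete symmetric function of degree $m$ to $\mathbf h_m$. By Theorem~\ref{thm1}, it sends the Schur function $s_\lambda$ to $\ch P(\lambda)$ whenever $\lambda$ has at most $k$ parts.

We also need a remark on filtrations. Let $M\in\mathcal C_d$ be generated by a vector $u\in M^\tp$ which is killed by $\lie n^+[t]$ and is an eigenvector of $\lie h[t]$. By the PBW theorem, $\bu(\lie g[t])_{\le s}\,u=\bu(\lie n^-[t])_{\le s}\,u$. The intersection of this space with $M^\tp$ is $\bu(\lie a[t])_{\le s}\,u$. Consequently
\begin{equation}\label{grtop}
(\gr M)^\tp=\gr(M^\tp).
\end{equation}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{thm2}]
Part (i) follows from Proposition~\ref{backward} and Section~\ref{facts}(c).

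Let $V^1,\dots,V^l$ be the composition factors of $T=\bigotimes_iW(m_i,e_i)$. By the triangular decomposition of the integral form, $(\overline{V^j})^\tp$ is the classical limit $N^j$ of $V^j_{\lie a}$. Its constituents occur in $T^\tp$, so $N^j\in\mathcal A_d$. By (i), $N^j$ generates $\overline{V^j}$. Proposition~\ref{crit} now gives
\begin{equation}\label{each}
\dim V^j\le D(N^j),\qquad1\le j\le l.
\end{equation}

The multiplicity of $V_{\lie a}(\lambda)$ in $T^\tp$ is the Kostka number $K_{\lambda,\mathbf m}$, where $\mathbf m=(m_1,\dots,m_r)$. Since $r\le k$, this number vanishes for all partitions outside $\Lambda_d$. So
$$\sum_{\lambda\in\Lambda_d}K_{\lambda,\mathbf m}\ch P(\lambda)=\bh\Big(\sum_\lambda K_{\lambda,\mathbf m}s_\lambda\Big)=\mathbf h_{m_1}\cdots\mathbf h_{m_r}=\ch T.$$
It follows that $\sum_jD(N^j)=\dim T=\sum_j\dim V^j$. Hence every inequality in \eqref{each} is an equality.

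We may therefore apply Proposition~\ref{crit} to $\overline V$ and, by \eqref{grtop}, to $\gr\overline V$. This proves (iii) and the first two isomorphisms of (ii). The formula for $\Hom$ is Lemma~\ref{adj}.

Finally, let $0\to M\to E\to\overline V\to0$ be exact, with $M\in\mathcal C_d$ and $M^\tp=0$. Then $E^\tp\to\overline{V_{\lie a}}$ is an isomorphism. Its inverse extends to a map $\overline V\to E$, which splits the sequence.
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $T$ be the tensor product of the $d$ modules
$$W\big(1,\;a_s+(2l-i_s-1)d_1\big),\qquad1\le l\le i_s,$$
taken over all $s$. The hypotheses say that $T$ satisfies \eqref{window} with $k=n-1$.

In type $A$, the fundamental module with highest monomial $Y_{i_s,a_s}$ is a composition factor of the product of the $i_s$ modules with index $s$. So the simple module of type $A$ with highest monomial $\pi$ is a composition factor of $T^\tp$. It equals $V^\tp$ for some composition factor $V$ of $T$, and $V=V(\pi)$ by Theorem~\ref{thm2}(i).
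\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $M=M_1*\cdots*M_r$. The top part of a tensor product is the tensor product of the top parts. So \eqref{grtop} gives $M^\tp=M_1^\tp*\cdots*M_r^\tp$, and this subspace generates $M$.

Put $f_i=\sum_\lambda[M_i^\tp:V_{\lie a}(\lambda)]\,s_\lambda$. By Theorems~\ref{thm1} and~\ref{thm2} we have $\ch M_i=\bh(f_i)$. By the Littlewood--Richardson rule, $f_1\cdots f_r$ involves only partitions with at most $k$ parts. Hence $M^\tp\in\mathcal A_d$, where $d$ is the degree of this product, and
$$f_1\cdots f_r=\sum_{\lambda\in\Lambda_d}[M^\tp:V_{\lie a}(\lambda)]\,s_\lambda.$$
Applying $\bh$ gives $\dim M=D(M^\tp)$. The theorem follows from Proposition~\ref{crit}.
\end{proof}

\section{Examples and the $M=K$ identity}\label{LIT}

\subsection{}
In classical types the graded character of $P(\lambda)$ is explicit. The multiplicity of $V(\nu)$ is $\sum_\kappa c^\lambda_{\nu,\kappa}$, a sum of Littlewood--Richardson coefficients. Here $\kappa$ runs over the partitions with even columns in types $B$ and $D$, and with even rows in type $C$. This formula was proposed in \cite{CK} and proved in \cite{S}. By \cite{CG}, all copies of $V(\nu)$ lie in degree $(|\lambda|-|\nu|)/2$.

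So if $M$ is a module $\gr\overline V$ from Theorem~\ref{thm2} or a fusion product from Theorem~\ref{thm3}, then
\begin{equation}\label{XK}
[M:V(\nu)]_t=\sum_{\lambda,\kappa}t^{|\kappa|/2}\,c^\lambda_{\nu,\kappa}\,[M^\tp:V_{\lie a}(\lambda)]_t.
\end{equation}

Take $M=P(m_1\omega_{i_1})*\cdots*P(m_r\omega_{i_r})$ with $i_1+\dots+i_r\le k$. By \cite{DK}, the graded multiplicities on both sides of \eqref{XK} are then fermionic formulas. Up to the normalization of the grading, \eqref{XK} becomes the identity $M=K$ of Okado and Sakamoto \cite{OS}. The crystal version $X=K$ was conjectured by Shimozono and Zabrocki \cite{SZ} and proved by Lecouvey, Okado and Shimozono \cite{LOS}. Theorem~\ref{thm3} shows that the identity comes from a filtration. It also allows factors which are not Kirillov--Reshetikhin modules, and it holds in exceptional types with $[P(\lambda):V(\nu)]_t$ in place of the sum over $\kappa$.

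\subsection{}
Let $\lie g$ be simply laced and $k\ge3$. The module $V=V(Y_{1,-2}Y_{2,1}Y_{1,4})$ is a composition factor of $W(2,0)\otimes W(2,4)$. Its top part is the module attached to the skew diagram $(3,2)/(1)$, with character $s_{(3,1)}+s_{(2,2)}$. Theorem~\ref{thm2} gives an exact sequence
$$0\to P(2\omega_2)\to\overline V\to P(2\omega_1+\omega_2)\to0.$$
It holds in the same form in types $E_6$, $E_7$, $E_8$ and $D_n$, $n\ge5$.

\subsection{}\label{sharp}
The condition on the spectral parameters in \eqref{window} cannot be omitted. In type $D_{n+1}$ the module $V(Y_{1,0}Y_{1,2n})$ has character $\ch V(2\omega_1)+\ch V(\omega_2)$. This equals $\bh_{(2)}+\bh_{(1,1)}-1$, so the limit has no filtration by the modules $P(\lambda)$.

\subsection{}
The functor $\bp$ is a parabolic analogue of the Weyl functor of Chari, Fourier and Khandai \cite{CFK}. The relation between Weyl modules and Levi subalgebras was studied by Fourier \cite{F}. The argument of Section~\ref{backward} is a variant of the right-negativity method of Frenkel and Mukhin \cite{FM}, which Hernandez \cite{H} applied to minimal affinizations. In classical types, Corollary~\ref{jt} is an instance of the determinant formula proposed by Nakai and Nakanishi \cite{NN}.

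The plan of comparing $P(\lambda)$, $\overline{V_\lambda}$ and $T(\lambda)$ is due to Moura \cite{M}, and some cases in type $E_6$ were settled in \cite{MP}. Generalized Demazure modules were brought into the problem by Naoi \cite{N1,N2}, who determines their annihilators by an explicit induction. Proposition~\ref{codim} takes the place of that computation here.

\begin{thebibliography}{FHOO}
\bibitem[BR]{BR} V.~Bazhanov, N.~Reshetikhin, Restricted solid-on-solid models connected with simply laced algebras and conformal field theory, J. Phys. A 23 (1990).
\bibitem[BCKV]{BCKV} M.~Brito, V.~Chari, D.~Kus, R.~Venkatesh, Quantum affine algebras, graded limits, and flags, arXiv:2204.11027.
\bibitem[Ch]{Ch} V.~Chari, Braid group actions and tensor products, Int. Math. Res. Not. (2002).
\bibitem[CFK]{CFK} V.~Chari, G.~Fourier, T.~Khandai, A categorical approach to Weyl modules, Transform. Groups 15 (2010).
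\bibitem[CG]{CG} V.~Chari, J.~Greenstein, Minimal affinizations as projective objects, J. Geom. Phys. 61 (2011).
\bibitem[CK]{CK} V.~Chari, M.~Kleber, Symmetric functions and representations of quantum affine algebras, Contemp. Math. 297 (2002).
\bibitem[CP1]{CP1} V.~Chari, A.~Pressley, Minimal affinizations of representations of quantum groups: the simply laced case, J. Algebra 184 (1996); the nonsimply-laced case, Lett. Math. Phys. 35 (1995).
\bibitem[CP2]{CP2} V.~Chari, A.~Pressley, Weyl modules for classical and quantum affine algebras, Represent. Theory 5 (2001).
\bibitem[DK]{DK} P.~Di Francesco, R.~Kedem, Proof of the combinatorial Kirillov--Reshetikhin conjecture, Int. Math. Res. Not. (2008).
\bibitem[FL]{FL} B.~Feigin, S.~Loktev, On generalized Kostka polynomials and the quantum Verlinde rule, Amer. Math. Soc. Transl. Ser. 2, 194 (1999).
\bibitem[F]{F} G.~Fourier, Weyl modules and Levi subalgebras, J. Lie Theory 24 (2014).
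\bibitem[FoL]{FoL} G.~Fourier, P.~Littelmann, Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions, Adv. Math. 211 (2007).
\bibitem[FM]{FM} E.~Frenkel, E.~Mukhin, Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras, Comm. Math. Phys. 216 (2001).
\bibitem[FHOO]{FHOO} R.~Fujita, D.~Hernandez, S.-j.~Oh, H.~Oya, Isomorphisms among quantum Grothendieck rings and propagation of positivity, J. Reine Angew. Math. 785 (2022).
\bibitem[H]{H} D.~Hernandez, On minimal affinizations of representations of quantum groups, Comm. Math. Phys. (2007), arXiv:math/0607527.
\bibitem[K]{K} M.~Kashiwara, On level-zero representations of quantized affine algebras, Duke Math. J. 112 (2002).
\bibitem[LLM]{LLM} V.~Lakshmibai, P.~Littelmann, P.~Magyar, Standard monomial theory for Bott--Samelson varieties, Compositio Math. 130 (2002).
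\bibitem[LOS]{LOS} C.~Lecouvey, M.~Okado, M.~Shimozono, Affine crystals, one-dimensional sums and parabolic Lusztig $q$-analogues, Math. Z. 271 (2012).
\bibitem[MV]{MV} I.~Mirkovi\'c, K.~Vilonen, Geometric Langlands duality and representations of algebraic groups over commutative rings, Ann. of Math. 166 (2007).
\bibitem[M]{M} A.~Moura, Restricted limits of minimal affinizations, Pacific J. Math. 244 (2010).
\bibitem[MP]{MP} A.~Moura, F.~Pereira, Graded limits of minimal affinizations and beyond: the multiplicity free case for type $E_6$, Algebra Discrete Math. 12 (2011).
\bibitem[MY]{MY} E.~Mukhin, C.~A.~S.~Young, Affinization of category $\mathcal O$ for quantum groups, Trans. Amer. Math. Soc. 366 (2014).
\bibitem[NN]{NN} W.~Nakai, T.~Nakanishi, Paths, tableaux and $q$-characters of quantum affine algebras: the $C_n$ case, J. Phys. A 39 (2006).
\bibitem[Nak]{Nak} H.~Nakajima, Quiver varieties and $t$-analogs of $q$-characters of quantum affine algebras, Ann. of Math. 160 (2004).
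\bibitem[N0]{N0} K.~Naoi, Weyl modules, Demazure modules and finite crystals for non-simply laced type, Adv. Math. 229 (2012).
\bibitem[N1]{N1} K.~Naoi, Demazure modules and graded limits of minimal affinizations, Represent. Theory 17 (2013).
\bibitem[N2]{N2} K.~Naoi, Graded limits of minimal affinizations in type $D$, SIGMA 10 (2014).
\bibitem[N3]{N3} K.~Naoi, Tensor products of Kirillov--Reshetikhin modules and fusion products, Int. Math. Res. Not. (2017).
\bibitem[NT]{NT} M.~Nazarov, V.~Tarasov, Representations of Yangians with Gelfand--Zetlin bases, J. Reine Angew. Math. 496 (1998).
\bibitem[OS]{OS} M.~Okado, R.~Sakamoto, Stable rigged configurations for quantum affine algebras of nonexceptional types, Adv. Math. 228 (2011).
\bibitem[S]{S} S.~V~Sam, Jacobi--Trudi determinants and characters of minimal affinizations, Pacific J. Math. 272 (2014).
\bibitem[SZ]{SZ} M.~Shimozono, M.~Zabrocki, Deformed universal characters for classical and affine algebras, J. Algebra 299 (2006).
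\end{thebibliography}
\end{document}
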